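\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{definitions}[lemma]{Definitions}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cop}{\mathop{\textstyle\coprod}\nolimits}

\begin{document}
\title{Purely infinite domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when pure infiniteness passes from a ring to its matrix rings. An s-unital purely infinite ring is properly purely infinite, and has purely infinite matrix rings, if and only if none of its quotients is a domain. This obstruction does occur: over every countable field of characteristic zero we construct a unital purely infinite algebra which embeds in a division ring. This solves a problem of Aranda Pino, Goodearl, Perera and Siles Molina, and shows that pure infiniteness is not a Morita invariant of unital rings.
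\end{abstract}

\maketitle

\section*{Introduction}

Purely infinite simple rings were introduced by Ara, Goodearl and Pardo \cite{AGP}, on the model of Cuntz's C$^*$-algebras. For non-simple C$^*$-algebras, Kirchberg and R\o rdam \cite{KR} defined pure infiniteness by a comparison condition, and showed that it amounts to every nonzero positive element being properly infinite. Aranda Pino, Goodearl, Perera and Siles Molina \cite{AGPS} carried both conditions over to rings. A ring $R$ is \emph{purely infinite} if it has no division ring as a quotient and every element of an ideal $RaR$ is a single product $xay$. It is \emph{properly purely infinite} if all its nonzero elements are properly infinite.

For s-unital rings the second condition implies the first, and the converse is equivalent to the passage of pure infiniteness to matrix rings. The converse was proved in \cite{AGPS} for exchange rings (Theorem 5.7), and for rings with local units in which $V(R)$ has refinement and idempotents lift modulo all ideals (Corollary 6.11). It was deduced that pure infiniteness is Morita invariant among exchange rings with local units. Siles Molina and Solanilla Hern\'andez \cite{SS} later established the Morita invariance of proper pure infiniteness for all rings with local units. Problem 3.6 of \cite{AGPS} asks for an s-unital ring which is purely infinite but not properly so, and we know of no earlier solution. (Numbers refer to the arXiv version of \cite{AGPS}.)

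We settle the matter in two steps. In Section 2 we remove all hypotheses on idempotents: an s-unital purely infinite ring is properly purely infinite exactly when it has no domain as a quotient (Theorem \ref{criterion}). This contains both results of \cite{AGPS} quoted above, and reduces the problem to the existence of a purely infinite domain. We then show that such domains exist, and can even be embedded in division rings (Theorem \ref{example}). In particular, a purely infinite ring can be stably finite.

The construction adjoins elements $u$, $v$ with $uav=b$ whenever $b\in RaR$. The danger is that some nonunit $a$ generates the unit ideal, for then $uav=1$ creates a nontrivial idempotent. We must therefore prove that every nonconstant element of every intermediate ring vanishes in some nonzero quotient. For free algebras of characteristic zero this follows from Makar-Limanov's construction of algebraically closed skew fields \cite{ML}. Our rings involve $u^{-1}$, and their elements may be homogeneous of degree zero in $u$, so more is needed.

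Section 3 treats inhomogeneous equations. The method there, a star product combined with Newton polygons, goes back to Makar-Limanov. Kolesnikov \cite{Kol} obtained nonzero solutions of inhomogeneous polynomial equations, and a symbol calculus with two derivations close to ours was recently used by Yan, Shen and Yang \cite{YSY}. Section 4 treats the homogeneous case by adapting to division rings the induction in Magnus's Freiheitssatz \cite{Mag}, with Cohn's field coproducts \cite{Cohn} in place of amalgamated products of groups. The example is assembled in Section 5.

\section{Preliminaries}

A \emph{domain} is a nonzero ring without zero divisors, not necessarily commutative. Rings need not be unital in Definitions \ref{basic} and in Section 2. Elsewhere, algebras and their homomorphisms are unital.

\begin{definitions}\label{basic}
A ring $R$ is \emph{s-unital} if $a\in aR\cap Ra$ for all $a\in R$. For square matrices $a$, $b$ over $R$, write $a\oplus b$ for the block sum, and $b\precsim a$ if $b=xay$ for some rectangular matrices $x$, $y$ over $R$. A nonzero $a\in R$ is \emph{properly infinite} if $a\oplus a\precsim a$. Put $K(a)=\{x\in R\mid a\oplus x\precsim a\}$. Thus $R$ is purely infinite when no quotient of $R$ is a division ring and
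\begin{equation}\label{P}
b\in RaR\ \Longrightarrow\ b\precsim a\qquad(a,b\in R).
\end{equation}
\end{definitions}

We use the following facts about an s-unital ring $R$ from \cite[Sections 1--3]{AGPS}. Any finite subset of $R$ is fixed on both sides by some element of $R$. The relation $\precsim$ is a preorder compatible with $\oplus$, and each $K(a)$ is an ideal. If $R$ is unital, then $K(1)=0$ if and only if $xy=1$ implies $yx=1$. Proper pure infiniteness implies pure infiniteness. Both properties pass to quotients, as does \eqref{P}.

\begin{definitions}
Let $k$ be a field. We write $*_H$ for the ring coproduct over a division ring $H$, and $*$ or $\coprod$ for the coproduct over $k$. Coproducts over a field have bases of reduced words, so they preserve inclusions and intersections of subalgebras of the factors.

An $n\times n$ matrix is \emph{full} if it is not a product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix. A matrix which becomes invertible under a homomorphism to a division ring is full. Conversely, a fir (free ideal ring) embeds in its \emph{universal field}, over which all its full matrices are invertible. Any homomorphism from the fir to a division ring which inverts all full matrices extends to the universal field. Free algebras, $k[u^{\pm1}]$, and coproducts of firs over a common division subring are firs. See \cite[Chapters 4 and 5]{Cohn}.

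For division rings $E_1,E_2\supseteq H$, the universal field of $E_1*_HE_2$ is denoted $E_1\circ_HE_2$, and we omit $H$ when $H=k$. The universal field of $k\langle X\rangle$ is the \emph{free field} $\F_k(X)$, or just $\F(X)$. A family in a division $k$-algebra is \emph{free over $k$} if all full matrices over the free algebra become invertible on it, that is, if it generates the free field. Subfamilies of free families are free.
\end{definitions}

\begin{remarks}\label{cohn}
We recall some standard facts from \cite[Chapters 5 and 6]{Cohn}.

(a) If $H\subseteq E_i'\subseteq E_i$ are division rings, then $E_1'$ and $E_2'$ generate $E_1'\circ_HE_2'$ inside $E_1\circ_HE_2$.

(b) Universal fields can be formed in stages. If $R_1$, $R_2$ are firs containing $H$, with universal fields $U_1$, $U_2$, then $R_1*_HR_2$ has universal field $U_1\circ_HU_2$. In particular $\F(X\sqcup Y)=\F(X)\circ\F(Y)$. Also $(E\circ H)\circ_HZ=E\circ Z$ for division $k$-algebras $E$ and $H\subseteq Z$.

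(c) If $|X|\ge2$, then $\F_k(X)$ has centre $k$. For a field extension $C/k$, the ring $C\otimes_k\F_k(X)$ is then a simple Ore domain with field of fractions $\F_C(X)$. Hence a family of at least two elements of a division $C$-algebra is free over $k$ if and only if it is free over $C$. We call it simply \emph{free}.

(d) (Specialization lemma.) Let $A$ be a division ring which is infinite dimensional over its infinite centre $C$. Then any full matrix over $A*_CC\langle X\rangle$ is invertible for some values of $X$ in $A$.
\end{remarks}

Let $\sigma$ be an automorphism of a division ring $W$. We write $W(u;\sigma)$ for the field of fractions of $W[u^{\pm1};\sigma]$, where $uw=\sigma(w)u$. Given a square matrix $M$ over $W[u^{\pm1};\sigma]$, write $u^iM=\sum_jM_{ij}u^j$ with $M_{ij}$ over $W$. The \emph{band matrix} of $M$ is $\widehat M=(M_{ij})_{i,j\in\ZZ}$. Clearing denominators in a row vector that annihilates $M$, we see that $M$ is invertible over $W(u;\sigma)$ if and only if the rows of $\widehat M$ are left linearly independent over $W$.

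The next lemma is known (cf.\ \cite[Chapter 5]{Cohn} and \cite{Lew}).

\begin{lemma}\label{shift}
Let $\sigma$ be a $k$-automorphism of a division $k$-algebra $W$, and $x$ a finite family in $W$ such that $(\sigma^ix)_{i\in\ZZ}$ is free over $k$. Then $(x,u)$ is free over $k$ in $W(u;\sigma)$. In particular, a free field of countable rank embeds in the free field of rank two.
\end{lemma}

\begin{proof}
Let $M(x,u)$ be full over $k\langle x,u\rangle$. The entries of $\widehat M$ are polynomials in the $\sigma^ix$, given by formulas independent of $W$. Let $\tau$ be conjugation by $u$ on $F=\F(x,u)$, and $s$ a central indeterminate, so that $F[s^{\pm1}]=F[(us)^{\pm1};\tau]$. The matrix $M(x,us)$ is invertible over $F(s)$, because it is invertible at $s=1$. So $\widehat M$ has independent rows when each $\sigma^ix$ is replaced by $\tau^ix$. Any $n$ rows of $\widehat M$ therefore contain an $n\times n$ submatrix which is full over the free algebra, and hence invertible over $W$.
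\end{proof}

\section{Matrix rings and domain quotients}

A left $R$-module $N$ is \emph{unitary} if $RN=N$, and \emph{cyclic} if $N=Rn$ for some $n\in N$. When $R$ is s-unital, any finite subset of a unitary module is fixed by some element of $R$.

\begin{proposition}\label{cyclic}
Let $R$ be an s-unital ring satisfying \eqref{P}. If no quotient of $R$ is a domain, then every finitely generated unitary left $R$-module is cyclic.
\end{proposition}

\begin{proof}
Suppose that $N=Rn_1+\dots+Rn_r$ is unitary and not cyclic. By Zorn's Lemma, some ideal $I$ is maximal subject to $N/IN$ not being cyclic. Passing to $R/I$ and $N/IN$, we may assume that $N/IN$ is cyclic for all nonzero ideals $I$. Then $N$ is faithful, and $J(R)=0$ by Nakayama's Lemma.

Let $u\in R$ be any element fixing all the $n_i$, so that $N=(RuR)N$. We claim that $I=K(u)$ is zero. If not, then $N=Rn+IN$ for some $n$. Hence $n\in(RuR)n+IN$, and by \eqref{P} we have $n\in xuyn+IN$ for some $x,y\in R$. With $n_0=yn$, we can now write
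$$n_i=r_iun_0+\sum_jc_{ij}n_j\qquad(r_i\in R,\ c_{ij}\in I).$$
Put $c_0=u$. Since the $c_{ij}$ lie in $K(u)$, the block sum of $c_0$ and all the $c_{ij}$ is $\precsim u$. Thus there are $s_\alpha,t_\alpha\in R$ with $t_\alpha s_\beta=\delta_{\alpha\beta}c_\alpha$, where $\alpha$ and $\beta$ run over $0$ and the pairs $ij$. The element $n'=s_0n_0+\sum_{i,j}s_{ij}n_j$ satisfies $t_0n'=un_0$ and $t_{ij}n'=c_{ij}n_j$. So $N=Rn'$, a contradiction which proves the claim.

Next we show that $R$ is unital. Choose $u_1$ fixing $u$, and $u_2$ fixing $u_1$, on both sides. Put $w_i=1-u_i$ in the unitization of $R$. Then $w_1$ annihilates $u$ and fixes $w_2$, while $u_1$ annihilates $w_2$, all on both sides. For $y\in RuR$, the element $c=u+w_2yw_2$ lies in $RuR$, so $c=xux'$ for some $x,x'\in R$. Hence
$$u\oplus w_2yw_2=\begin{pmatrix}u_1\\w_1\end{pmatrix}c\begin{pmatrix}u_1&w_1\end{pmatrix}\precsim u,$$
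and $w_2yw_2\in K(u)=0$. The right ideal $w_2RuR$ therefore has square zero, so it vanishes. It follows that $w_2N=0$. As $N$ is faithful, $u_2$ is an identity for $R$.

The claim now applies to $u=1$, so one-sided units of $R$ are units. By \eqref{P}, any element that generates the unit ideal is then a unit. Suppose that $z^2=0$, and let $r\in R$. The ideal generated by $1-zr$ contains $z=z(1-zr)$, and hence contains $1$. So $1-zr$ is a unit for all $r$, and $z\in J(R)=0$. Thus $R$ is a nonzero reduced ring. Its quotient by a minimal prime ideal is a domain \cite[Section 12]{Lam}, contrary to hypothesis.
\end{proof}

\begin{theorem}\label{criterion}
For an s-unital ring $R$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $R$ is properly purely infinite.
\item $R$ is purely infinite, and no quotient of $R$ is a domain.
\item $\MM_n(R)$ is properly purely infinite for every $n\ge1$.
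\item $\MM_n(R)$ is purely infinite for some $n\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). A domain has no properly infinite elements, since the equations $x_iay_j=\delta_{ij}a$ $(i,j=1,2)$ force $a=0$ in it.

(ii)$\Rightarrow$(iii). Let $a\in\MM_n(R)$, and choose $u\in R$ fixing the entries of $a$ on both sides. By Proposition \ref{cyclic}, the module $(Ru)^{2n}$ is generated by a single row $s$. So there is a column $t$ with $ts=u\oplus\dots\oplus u$. The element $c=s(a\oplus a)t$ of $R$ satisfies $tcs=a\oplus a$. Let $s'$ and $t'$ consist of the first $n$ entries of $s$ and $t$, and put $c'=s'at'$. Then $t'c's'=a$, so the entries of $a$ lie in $Rc'R$, and hence so does $c$. Therefore $a\oplus a\precsim c\precsim c'\precsim a$.

(iii)$\Rightarrow$(iv). This holds because $\MM_2(R)$ is s-unital.

(iv)$\Rightarrow$(i). We argue as in \cite[Lemma 3.4]{AGPS}. For $a\in R$, the matrix $a\oplus a\oplus0\oplus\dots\oplus0$ lies in the ideal of $\MM_n(R)$ generated by $a\oplus0\oplus\dots\oplus0$, whence $a\oplus a\precsim a$.
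\end{proof}

The following consequence contains both \cite[Theorem 5.7]{AGPS} and \cite[Corollary 6.11]{AGPS}, since idempotents lift modulo every ideal of an exchange ring.

\begin{corollary}
Let $R$ be an s-unital purely infinite ring in which idempotents lift modulo every maximal ideal $M$ such that $R/M$ is unital. Then $\MM_n(R)$ is properly purely infinite for all $n$.
\end{corollary}

\begin{proof}
Suppose that $R/P$ is a domain. An s-unital domain is unital, so $P$ lies in a maximal ideal $M$ with $R/M$ unital. The purely infinite simple ring $R/M$ has an idempotent other than $0$ and $1$ \cite[Theorem 1.6]{AGP}. Lifting it to $R$ gives a nontrivial idempotent of $R/P$, which is absurd.
\end{proof}

\section{Equations in Hahn series}

From now on, $k$ is a countable field of characteristic zero.

Give $k(z_1,z_2)$ the derivations $\partial_i=\partial/\partial z_i$. Embed it in a field $\Phi$ with two commuting derivations which is existentially closed, meaning that a finite system of differential equations and inequations over $\Phi$ is solvable in $\Phi$ if it is solvable in some extension. An irreducible differential polynomial $Q$ has a zero in an extension at which no partially reduced polynomial vanishes, other than the multiples of $Q$ \cite[Chapter IV, Section 6]{Kolchin}. Consequently:
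\begin{quote}
Every nonconstant $P\in\Phi\{y_1,\dots,y_n\}$ has a zero in $\Phi^n$. If $P\in\Phi\{y\}$ is not of the form $cy^d$, it has a zero in $\Phi^\times$.
\end{quote}

\begin{definitions}
Let $A$ be the field of Hahn series $\sum_{r\in\RR}a_rh^r$, with coefficients in $\Phi$ and well-ordered support. Let $\nu$ be its valuation and $\O$ its valuation ring, and extend $\partial_1$, $\partial_2$ coefficientwise. Recall that $A$ is spherically complete: any chain of closed balls has a common point.

Let $\T_n$ and $\T'$ be the completions of the commutative differential rings $A\{y_1,\dots,y_n\}$ and $A\{y\}[y^{-1}]$ for the Gauss valuation, also denoted $\nu$. The \emph{leading form} of a nonzero element $F$ is the reduction of $h^{-\nu(F)}F$. It lies in $\Phi\{y_1,\dots,y_n\}$ or $\Phi\{y\}[y^{-1}]$, respectively.

On $A$, $\T_n$ and $\T'$, the usual composition formula for symbols,
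$$F\star G=\sum_{m\ge0}\frac{h^m}{m!}\,(\partial_1^mF)(\partial_2^mG),$$
converges and defines an associative product with $\nu(F\star G-FG)\ge\nu(F)+\nu(G)+1$. By geometric series, $(A,\star)$ is a division ring with valuation $\nu$, and $y$ is $\star$-invertible in $\T'$. Evaluation of $\T_n$ at a point of $\O^n$, and of $\T'$ at a unit of $\O$, commutes with the derivations and so respects $\star$.

Whenever $A$ is used as a ring for noncommutative expressions, its product is $\star$. Its centre $C$ contains $k$ and all the $h^r$. Since $z_1\star z_2-z_2\star z_1=h$, a trace argument gives $[A:C]=\infty$.
\end{definitions}

The first lemma is a Newton polygon argument of a kind familiar in valued differential fields (cf.\ \cite{ADH}).

\begin{lemma}\label{newton}
If the leading form of $F\in\T_n$ is nonconstant, then $F$ has a zero in $\O^n$.
\end{lemma}

\begin{proof}
Suppose not. Call a ball $c+h^r\O^n\subseteq\O^n$ \emph{active} if $F(c+h^ry)$ has nonconstant leading form. A change of centre only translates the variables in the leading form, so this depends only on the ball. Write $F(c+y)=F(c)+\sum_{d\ge1}F_{c,d}$, with $F_{c,d}$ homogeneous of degree $d$. The ball is active exactly when
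\begin{equation}\label{active}
\nu(F_{c,d})+dr\le\nu(F(c))\quad\text{for some }d\ge1.
\end{equation}
This holds for $r=0$. Since $F(c)\ne0$ and $\nu(F_{c,d})\to\infty$, there is a largest $r$ for which it holds. Thus each $c\in\O^n$ lies in a smallest active ball.

By spherical completeness, every chain of active balls now has an active lower bound. So there is a minimal active ball $c+h^r\O^n$. The corresponding leading form has a zero $e\in\Phi^n$, and on replacing $c$ by $c+h^re$ we may assume that it has no constant term. Then the inequality in \eqref{active} is strict for some $d$, so $r$ can be increased. This contradicts minimality.
\end{proof}

\begin{lemma}\label{laurent}
Let $g=\sum_jg_j$ be a polynomial expression in $u$, $u^{-1}$ and elements of $A$, where $g_j$ collects the terms of total degree $j$ in $u$. If at least two of the $g_j$ are not identically zero on $A^\times$, then $g$ has a zero in $A^\times$.
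\end{lemma}

\begin{proof}
The element $G_j=g_j(y)$ of $\T'$ is homogeneous of degree $j$ in $y$ and its derivatives. Since $g_j(h^rc)=h^{rj}g_j(c)$, at least two of the $G_j$ are nonzero. Choose $r\in\RR$ such that $\min_j(\nu(G_j)+rj)$ is attained at least twice, and put $G=g(h^ry)$. The leading form $P$ of $G$ is not homogeneous, so it has a zero $e\in\Phi^\times$. Let $d\ge1$ be its order of vanishing at $e$.

Write $h^{-\nu(G)}G=P+G'$ with $\nu(G')>0$, and choose $\epsilon>0$ with $d\epsilon<\nu(G')$. In $\T_1$, the element $P(e+h^\epsilon y)$ has valuation $d\epsilon$ and a leading form of degree $d$, while $G'(e+h^\epsilon y)$ has larger valuation. By Lemma \ref{newton}, $G$ has a zero in $e+h^\epsilon\O$.
\end{proof}

\begin{lemma}\label{dense}
Let $X$ be a finite set. A full matrix $M$ over $A*_CC\langle X\rangle$ is invertible on a dense open subset of $A^X$. If $|X|\ge2$, the free families form a dense $G_\delta$ in $A^X$.
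\end{lemma}

\begin{proof}
Openness is clear. By Remarks \ref{cohn}(d), $M(c')$ is invertible for some $c'$. Given $c$, consider $M(c+\lambda(c'-c))$ over the principal ideal domain $A[\lambda]$. It is equivalent to a diagonal matrix, whose diagonal entries are nonzero because they are nonzero at $\lambda=1$. So it is invertible for all but finitely many $\lambda\in C$, and we take $\lambda=h^r$ with $r$ large.

There are countably many full matrices over $k\langle X\rangle$, and they remain full over $A*_CC\langle X\rangle$ by Remarks \ref{cohn}(b),(c). Baire's Theorem gives the last assertion.
\end{proof}

\begin{definition}\label{blocks}
Let $J$ be a finite set, possibly empty, with $0\notin J$. For $j\in J$ let $X_j$ be disjoint finite sets with at least two elements each. Put $F_j=\F(X_j)$ and $B=\cop_{j\in J}F_j$. For $T\subseteq J$, put $B_T=C\otimes_k\cop_{j\in J\setminus T}F_j$.
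\end{definition}

We need solutions which are as free as the equation allows. In the next result, the factors indexed by $T$ are those which the solution really constrains.

\begin{proposition}\label{inhom}
Let $X_0$ be a further finite set with $|X_0|\ge2$. Suppose that $g\in B*\F(X_0)*k[u^{\pm1}]$ has at least two nonzero homogeneous components with respect to $u$. Then there are $T\subseteq J$, families $x_j\in A^{X_j}$ for $j\in T\cup\{0\}$, and $c\in A^\times$ such that:
\begin{enumerate}[{\rm (i)}]
\item The family $(x_j)_{j\in T\cup\{0\}}$ is free, and it remains free if any one $x_j$ with $j\in T$ is replaced by $c$.
\item The substitution $X_j\mapsto x_j$, $u\mapsto c$ sends $g$ to $0$ in $A*_CB_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $X_0$, the $X_j$ and $\{u\}$ \emph{blocks}, and let $X$ be their union. Every element of a free field is an entry of the inverse of a full matrix. Hence $g=\beta M^{-1}\gamma$, where $\beta$ and $\gamma$ are a row and a column over $k$, and $M$ is a block triangular matrix over $k\langle X\rangle$. Each diagonal block of $M$ is either $u$ or a full matrix over a single $k\langle X_j\rangle$, and we arrange that $u$ occurs among them. This formula is valid for every substitution in which each $X_j$ is sent to a free family and $u$ to a nonzero element.

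The formula defines a continuous function $g$ on the open set $U\subseteq A^X$ where $M$ is invertible. Its zero set $V\subseteq U$ is where $\widetilde M=\left(\begin{smallmatrix}M&\gamma\\\beta&0\end{smallmatrix}\right)$ is singular, and $V$ is completely metrizable. For $j\in J\cup\{u\}$, let $\pi_j$ be the projection that deletes the block $j$. Let $V_j$ be the set of $x\in V$ such that $g$ is not identically zero on $U\cap\pi_j^{-1}(\pi_jx)$. This set is open in $V$.

We claim that $\pi_j$ is an open map on $V_j$. Let $x=(x_j,x')\in V_j$. For large $r$, geometric series show that $g(x_j+h^ry,x')$ is an element of $\T_{|X_j|}$ (read $|X_u|=1$). It is nonzero, by Lemma \ref{dense} applied to $\widetilde M(\,\cdot\,,x')$. It vanishes at $y=0$, so its leading form is nonconstant. For all $x''$ close to $x'$, the element $g(x_j+h^ry,x'')$ has the same leading form, and so has a zero by Lemma \ref{newton}. This proves the claim.

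Moreover, $V_u\ne\emptyset$. Indeed, choose a free $x\in A^X$. Since $B*\F(X_0)*k[u^{\pm1}]$ embeds in $\F(X)$, neither $g$ nor any of its nonzero homogeneous components vanishes at $x$. By Lemma \ref{laurent}, we reach a point of $V_u$ by changing the $u$-coordinate of $x$.

Choose $T\subseteq J$ maximal subject to $V'=V_u\cap\bigcap_{j\in T}V_j$ being nonempty. The preimage of a dense open set under a continuous open map is dense and open. By Lemma \ref{dense} and Baire's Theorem, some $x\in V'$ has $\pi_jx$ free for all $j\in T\cup\{u\}$. The coordinates of $x$ provide the $x_j$ and $c$, and (i) holds.

Take a product of open balls around $x$ which lies in $U$ and meets $V$ only within $V'$. By maximality, $V'\cap V_j=\emptyset$ for $j\in J\setminus T$. So we stay in $V$ if we change such blocks one at a time inside this product. Thus, once $c$ and the $x_j$ for $j\in T\cup\{0\}$ have been substituted, $\widetilde M$ is singular on a nonempty open subset of $A^{X'}$, where $X'=\bigcup_{j\in J\setminus T}X_j$. By Lemma \ref{dense}, it is not full over $A*_CC\langle X'\rangle$. Therefore $g$ vanishes in $A\circ_C\F_C(X')$. This ring contains $A*_CB_T$, and (ii) follows.
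\end{proof}

\section{Adjoining factorizations}

We begin with the effect of adjoining a single factorization $b=uav$.

\begin{lemma}\label{embed}
Let $\Sigma\subseteq\Omega$ be $k$-algebras, and let $a,b\in\Sigma$ be invertible in $\Omega$, with $1\notin b\Sigma$. Put $\Sigma'=(\Sigma*k\langle u,v\rangle)/(uav-b)$. Then $v\mapsto a^{-1}u^{-1}b$ defines an embedding of $\Sigma'$ in $\Omega*k[u^{\pm1}]$, and $\Sigma'\cap\Omega=\Sigma$.
\end{lemma}

\begin{proof}
Filter $\Sigma'$ by the number of letters $u$, $v$, and $\Omega*k[u^{\pm1}]$ by the number of letters $u$, $u^{-1}$. For $e\in\{u,v\}^n$, let $\Sigma_e$ be the tensor product of $n+1$ copies of $\Sigma$, one for each slot before, between or after the letters of $e$, except that a slot between $u$ and $v$ (in that order) receives $\Sigma/ka$. The $n$th graded piece of $\Sigma'$ is a quotient of $\bigoplus_e\Sigma_e$. By the normal form in coproducts, the $n$th graded piece of $\Omega*k[u^{\pm1}]$ is $\bigoplus_e\Omega_e$. Here $\Omega_e$ has $\Omega/k$ in each slot between different letters, and $\Omega$ in the others.

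The induced map $\Sigma_e\to\Omega_e$ is a tensor product of maps $c\mapsto b^\epsilon ca^{-\epsilon'}$. Here $\epsilon=1$ if the slot follows a $v$, $\epsilon'=1$ if it precedes a $v$, and the exponents are $0$ otherwise. All these maps are injective. The only ones to check are $\Sigma/ka\to\Omega/k$, $c\mapsto ca^{-1}$, which is clear, and $\Sigma\to\Omega/k$, $c\mapsto bc$, where we use $1\notin b\Sigma$. So the associated graded map is injective, and both assertions follow.
\end{proof}

\begin{definitions}\label{tower}
Fix a free field $D=\F(X)$ with $|X|=2$. We define \emph{towers} $S$ inductively, together with finite sets $X_S$ and embeddings of $S$ in $D_S=\F(X_S)$. A tower of height $0$ is an algebra $S=D*k\langle Y\rangle$ with $Y$ finite, and $X_S=X\sqcup Y$. Given a tower $S$ of height $m$ and elements $a,b\in S$ with
$$b\in SaS,\qquad b\notin D,\qquad 1\notin bS,$$
the algebra $S'=(S*k\langle u,v\rangle)/(uav-b)$ is a tower of height $m+1$, with $X_{S'}=X_S\sqcup\{u\}$. By Lemma \ref{embed}, $S'\subseteq D_S*k[u^{\pm1}]\subseteq D_{S'}$. The condition $1\notin bS$ will turn out to be redundant.

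A \emph{point} of a tower is a homomorphism $p$ to a division $k$-algebra such that, at each step of the tower, $p(b)=0$ implies $p(u)=p(v)=0$. A point $p$ of $S$ always extends to a point of $S'$. If $p(b)=0$ we take $u,v\mapsto0$. If $p(b)\ne0$, then $p(a)\ne0$, and $u$ may be given any nonzero value, which determines that of $v$. If $p(X_S)$ is free, then by induction $p$ is the restriction of an embedding of $D_S$.
\end{definitions}

We shall use the following notation for a step $S\subseteq S'$ and a $k$-algebra $B$. The conjugates $\Omega^{(i)}=u^i\Omega u^{-i}$ of $\Omega=B*D_S$ generate their coproduct inside $\Omega*k[u^{\pm1}]$. We call $\Omega^{(i)}$ \emph{level $i$}, and write $c^{(i)}=u^icu^{-i}$. Then
$$u^{i+1}v=w_iu^i,\qquad\text{where}\quad w_i=(a^{-1})^{(i+1)}\,b^{(i)}.$$
The algebra $B*S'$ is spanned by \emph{words} $c_0e_1c_1\cdots e_nc_n$, with $c_r\in B*S$ and $e_r\in\{u,v\}$. A word describes a walk $i=i_0,i_1,\dots,i_n$ in $\ZZ$, going up at each $u$ and down at each $v$. Multiplying the word on the left by $u^i$ and moving the powers of $u$ to the right gives $fu^{i_n}$. Here $f$ is the product of the $c_r^{(i_r)}$, interleaved with one factor $w_j$ for each step from $j+1$ down to $j$. Note that $a^{-1}$ does not occur at the lowest level of the walk.

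Let $f$ be a sum of such products, and $p$ a point of $S$ with $p(b)=0$. Let $f[r]$ be the result of deleting all terms that contain some $w_j$ with $j\le r$, and then applying $p$ to $S^{(i)}$ for all $i\le r$. Since $p$ at level $r$ kills $w_r$, we have:
\begin{equation}\label{sweep}
\parbox{0.8\textwidth}{$f[r-1]$ involves $D_S^{(r)}$ only through $S^{(r)}$, and applying $p$ to $S^{(r)}$ turns it into $f[r]$.}
\end{equation}

The next lemma says that every point is a specialization of the embedding $S\subseteq D_S$.

\begin{lemma}\label{special}
Let $p:S\to Z$ be a point of a tower.
\begin{enumerate}[{\rm (i)}]
\item A square matrix over $Z*S$ which becomes invertible under $\mathrm{id}*p:Z*S\to Z$ is invertible over $Z\circ D_S$.
\item If $c\in S$ and $p(c)\ne0$, then $p$ extends to the subalgebra $S[c^{-1}]$ of $D_S$, and {\rm(i)} also holds for matrices over $Z*S[c^{-1}]$.
\end{enumerate}
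\end{lemma}

\begin{proof}
First, (i) implies (ii). A square matrix of polynomial expressions in $c^{-1}$ and elements of $Z*S$ can be written formally as $P-QN^{-1}Q'$. Here all four matrices are over $Z*S$, and $N$ is triangular with diagonal entries $1$ or $c$. Under either evaluation, it is invertible exactly when $\left(\begin{smallmatrix}N&Q'\\Q&P\end{smallmatrix}\right)$ is, and (i) applies to the latter matrix. The $1\times1$ case shows that an expression which vanishes in $D_S$ also vanishes under $p$, so $p$ extends.

We prove (i) by induction on the height. In height $0$, the ring $Z*S$ is a fir with universal field $Z\circ D_S$, and the matrix is full. Now let $p$ be a point of $S'$, and $M$ a matrix over $Z*S'$ which is invertible at $p$. The fir $Z*D_S*k[u^{\pm1}]$ has universal field $Z\circ D_{S'}$. So it suffices to find a homomorphism from this fir to a division ring which inverts $M$. If $p(b)\ne0$, we map to $Z\circ D_S$ by $u\mapsto p(u)\in Z$, and apply (ii) for $S$ with $c=a$.

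Suppose that $p(b)=0$, so that $p(u)=p(v)=0$. Let $\sigma$ be the automorphism of $E=Z\circ\F(X_S\times\ZZ)$ which fixes $Z$ and shifts the copies $D_S^{(i)}$ of $D_S$. Map to $E(u;\sigma)$ by $D_S\to D_S^{(0)}$. It suffices to show that each finite principal part $N=(M_{ij})_{|i|,|j|\le n}$ of the band matrix $\widehat M$ is invertible over $E$.

Write the entries of $M$ as sums of words. Then $N[r]$ is a matrix over $E_r=Z\circ\F(X_S\times\ZZ_{>r})$. For large $r$, only words without $v$ survive. In that case $N[r]$ is block triangular, and its diagonal blocks equal the value of $M$ at $p$, so it is invertible. By \eqref{sweep}, $N[r-1]$ is a matrix over $E_r*S^{(r)}$ whose value at $p$ is $N[r]$. If $N[r]$ is invertible, the induction hypothesis shows that $N[r-1]$ is invertible over $E_r\circ D_S^{(r)}=E_{r-1}$. Since $N[r]=N$ for all sufficiently negative $r$, we are done.
\end{proof}

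We next show how to make all the shifts of a solution hold simultaneously. This is the analogue of the chain of amalgams in Magnus's argument.

\begin{lemma}\label{amalgam}
Let $\Theta$ be a finite subset of $I\times\ZZ$ which projects onto $I$, and let $X_j$ $(j\in I)$ be finite sets. Let $Z$ be a division $C$-algebra with families $x_{j,i}\in Z^{X_j}$, for $(j,i)\in\Theta$, which together are free over $C$ once any one of them is deleted. Then there are a division $C$-algebra $W\supseteq Z$, a $C$-automorphism $\sigma$ of $W$, and families $x_{j,i}\in W^{X_j}$ for the remaining $(j,i)\in I\times\ZZ$, such that:
\begin{enumerate}[{\rm (i)}]
\item $\sigma(x_{j,i})=x_{j,i+1}$ for all $j$ and $i$.
\item For each $j\in I$, the $x_{j',i}$ with $j'\ne j$ and $i\in\ZZ$ together are free over $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_j$ and $\mu_j$ be the least and greatest $i$ with $(j,i)\in\Theta$. Form $Z_0$ as the field coproduct over $C$ of $Z$ with a free field, whose generators supply the missing $x_{j,i}$ for $\lambda_j\le i\le\mu_j$. By Remarks \ref{cohn}(a),(b), deleting any one $x_{j,\lambda_j}$ or $x_{j,\mu_j}$ still leaves a free family.

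For $n\ge1$, let $Z_n$ be a copy of $Z_0$ with all second indices raised by $n$. The families whose labels occur in both $Z_{n-1}$ and $Z_n$ generate the same free field $H_n$ in each. Put $W_0=Z_0$ and $W_n=W_{n-1}\circ_{H_n}Z_n$. By Remarks \ref{cohn}(a), the isomorphisms $Z_n\to Z_{n+1}$ extend inductively to embeddings $W_n\to W_{n+1}$. These define an endomorphism $\sigma$ of $\bigcup_nW_n$. Let $W$ be the direct limit of copies of this union along $\sigma$. Then $\sigma$ becomes an automorphism of $W$, and we define the remaining $x_{j,i}$ by (i).

Fix $j$. Let $P_n$ consist of all families in $Z_0,\dots,Z_n$ with first index other than $j$, together with the $x_{j,i}$ for $\lambda_j+n<i\le\mu_j+n$. We show by induction that $P_n$ is free. This holds for $n=0$. Now $P_{n-1}$ consists of the generators of $H_n$ and a complementary family $Q$. If $P_{n-1}$ is free, then by Remarks \ref{cohn}(a),(b), $Q$ and $Z_n$ generate
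$$(\F_C(Q)\circ_CH_n)\circ_{H_n}Z_n=\F_C(Q)\circ_CZ_n$$
inside $W_n$. But $P_n$ consists of $Q$ and the families of $Z_n$ other than $x_{j,\lambda_j+n}$, so it is free. Any finite part of the family in (ii) is moved into some $P_n$ by a power of $\sigma$, and (ii) follows.
\end{proof}

\begin{definition}
Let $S$ be a tower, and let $B$ be as in Definition \ref{blocks}. A \emph{zero} of $g\in B*S$ consists of a division $C$-algebra $Z$, a point $p:S\to Z$, a subset $T\subseteq J$, and embeddings $F_j\to Z$ for $j\in T$, subject to the following conditions:
\begin{enumerate}[(Z1)]
\item The induced map $B*S\to Z*_CB_T$ sends $g$ to $0$.
\item If $T\ne\emptyset$, then the families $x_0=p(X_S)$ and $x_j$ $(j\in T)$, where $x_j$ is the image of $X_j$, together are free once any one of them is deleted.
\end{enumerate}
For $J=\emptyset$, a zero is just a point $p$, with values in a division $C$-algebra, such that $p(g)=0$.
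\end{definition}

\begin{theorem}\label{zeros}
For every tower $S$ and every $B$ as in Definition {\rm\ref{blocks}}, each element of $B*S$ outside $B*D$ has a zero.
\end{theorem}

\begin{proof}
We use induction on the height, for all $B$ at once. In height $0$, the given element $g$ involves some $u\in Y$. If $g$ is homogeneous in $u$, send $u$ to $0$ and $X_S\setminus\{u\}$ to a free family in $A$, and take $T=\emptyset$. Otherwise, apply Proposition \ref{inhom} with $X_0=X_S\setminus\{u\}$.

Assume the theorem for $S$, let $S'$ be as in Definitions \ref{tower}, and let $g\in B*S'$ lie outside $B*D$. Since $b\notin D$, there is a point $p_0:S\to Z_0$ with $p_0(b)=0$, where $Z_0$ is a division $C$-algebra. The embedding $B*S'\subseteq B*D_S*k[u^{\pm1}]$ is graded, with $\deg u=1$ and $\deg v=-1$. If $g$ is not homogeneous, Proposition \ref{inhom} gives a zero. If $g$ is homogeneous of nonzero degree, then each of its words contains $u$ or $v$. In that case we extend $p_0$ by $u,v\mapsto0$ and take $T=\emptyset$.

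It remains to treat $g$ of degree $0$. Write $g$ as a sum of words of degree $0$, with walks starting at level $0$. Choose the expression so that the lowest level $l\le0$ visited is as large as possible, and let $l'$ be the highest level visited. Then
$$g\in S^{(l)}*B',\qquad\text{where}\quad B'=\cop_{l\le i\le l'}B^{(i)}\ *\ \cop_{l<i\le l'}D_S^{(i)}.$$
The algebra $B'$ is of the type in Definition \ref{blocks}. We index its factors $F_j^{(i)}$ and $D_S^{(i)}$ by $(j,i)$ and $(0,i)$.

We claim that $g\notin D^{(l)}*B'$. Suppose otherwise. The map $p_0*\mathrm{id}:S^{(l)}*B'\to Z_0*B'$ is injective on $D^{(l)}*B'$, and it kills $w_l$. So $g$ has the same image as the sum $g'$ of those words which do not involve $w_l$. If $l<0$, these words do not visit level $l$. Then $g'\in B'$ and so $g=g'$, contrary to the choice of $l$. If $l=0$, these words contain neither $u$ nor $v$. Then the image of $g$ lies in $(Z_0*B)\cap(D*B')=D*B$, contrary to the hypothesis on $g$. This proves the claim.

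By induction, $g$ has a zero as an element of $S^{(l)}*B'$. Let $p:S\to Z$ be its point and $T'$ its index set. There are three cases.

\smallskip
\emph{Case 1: $T'=\emptyset$ and $p(b)\ne0$.} Let $B''\subseteq B'$ be obtained by replacing each $D_S^{(i)}$ with $S[a^{-1}]^{(i)}$. Then $g\in S^{(l)}*B''$. Since coproducts preserve inclusions, $g$ already vanishes in $Z*_C(C\otimes B'')$. By Lemma \ref{special}(ii), $p$ extends to $S[a^{-1}]$. Apply this extension at every level, and identify all the $B^{(i)}$ with $B$. We find that $g$ vanishes in $Z*_C(C\otimes B)$ when $p$ is extended to $S'$ by $u\mapsto1$ and $v\mapsto p(a)^{-1}p(b)$. This is a zero with $T=\emptyset$.

\smallskip
\emph{Case 2: $T'=\emptyset$ and $p(b)=0$.} Condition (Z1) says that $g[l]=0$ in $Z*_C(C\otimes B')$. By \eqref{sweep}, and again because coproducts preserve inclusions, $g[r-1]=0$ implies $g[r]=0$ for $r>l$. So $g[l']=0$. A word of degree $0$ without $v$ has no $u$ either. Hence $g[l']$ is the value of $g$ when $p$ is extended by $u,v\mapsto0$, and we again have a zero with $T=\emptyset$.

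\smallskip
\emph{Case 3: $T'\ne\emptyset$.} Put $\Theta=T'\cup\{(0,l)\}$, and let $T\cup\{0\}$, with $T\subseteq J$, be the set of first coordinates of $\Theta$. By (Z2), Lemma \ref{amalgam} applies to $\Theta$. We obtain $W$, $\sigma$ and families $x_{j,i}$. Each $x_{j,i}$ is free, being a shift of a family indexed by $\Theta$. In particular, $p$ is the restriction of the embedding of $D_S$ given by $x_{0,l}$.

Put $Z'=W(u;\sigma)$. Embed $D_S$ in $Z'$ through $x_{0,0}$, and $F_j$ through $x_{j,0}$ for $j\in T$. With $u\mapsto u$, this defines a point of $S'$ and a homomorphism
$$B*D_S*k[u^{\pm1}]\longrightarrow Z'*_CB_T.$$
On each factor indexed by $\Theta$, this homomorphism agrees with the given map to $Z$, by Lemma \ref{amalgam}(i). Its restriction to $S^{(l)}*B'$ therefore factors through $Z*_CB'_{T'}$, and so it kills $g$. This is (Z1).

For (Z2), assume that $T\ne\emptyset$. The image of $X_{S'}$ is $(x_{0,0},u)$. If we delete it, the remaining families are free by Lemma \ref{amalgam}(ii). If instead we delete $x_{j,0}$ for some $j\in T$, then the remaining $x_{j',0}$ and all their shifts are free by Lemma \ref{amalgam}(ii). So these $x_{j',0}$ together with $u$ are free, by Lemma \ref{shift}. This completes the induction.
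\end{proof}

\begin{corollary}\label{proper}
If $S$ is a tower, every element of $S\setminus D$ generates a proper ideal of $S$.
\end{corollary}

\section{A purely infinite domain}

The factorizations of Section 4 serve two purposes. They enforce \eqref{P}, and they make the identity properly infinite in the proper quotients. Each use of them on a given algebra is summarized in the following result.

\begin{proposition}\label{step}
Let $R$ be a subalgebra of $D$ satisfying \eqref{P}. Then $R$ is contained in a $k$-algebra $R^+$ which embeds in $D$, satisfies \eqref{P}, and has the following properties:
\begin{enumerate}[{\rm (i)}]
\item $R^+IR^+\cap R=I$ for every ideal $I$ of $R$.
\item There are $s_1,s_2,t_1,t_2\in R^+$ such that $t_is_j-\delta_{ij}\in R^+fR^+$ for all $i$, $j$ and all nonzero $f\in R$.
\item $R^+$ is not simple.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct towers $S_0\subseteq S_1\subseteq\cdots$ and subalgebras $Q_m\subseteq S_m$ with $Q_m\cap D=R$. Put $Y=\{s_1,s_2,t_1,t_2\}$, and start with $Q_0=R*k\langle Y\rangle$ and $S_0=D*k\langle Y\rangle$. Call a pair $(a,b)$ in $Q_m$ \emph{eligible} if either
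\begin{enumerate}[(a)]
\item $b\in Q_maQ_m$ and $b\notin R$; or
\item $0\ne a\in R$ and $b=t_is_j-\delta_{ij}$ for some $i$, $j$.
\end{enumerate}
In both cases $b\notin D$. Also $b\in S_maS_m$, in case (b) because $a$ is invertible in $D$. By Corollary \ref{proper}, $1\notin bS_m$. Given an eligible pair, we may thus form
$$Q_{m+1}=\frac{Q_m*k\langle u,v\rangle}{(uav-b)},\qquad S_{m+1}=\frac{S_m*k\langle u,v\rangle}{(uav-b)},$$
and $S_{m+1}$ is a tower. Lemma \ref{embed}, applied to $Q_m\subseteq D_{S_m}$, shows that $Q_{m+1}\subseteq S_{m+1}$ and $Q_{m+1}\cap D=Q_m\cap D=R$.

The $Q_m$ are countable, and eligible pairs stay eligible. So we can arrange that every pair which becomes eligible is used at some stage. Put $R^+=\bigcup_mQ_m$. It lies in the free field $\bigcup_mD_{S_m}$ of countable rank, which embeds in $D$ by Lemma \ref{shift}. Property (ii) holds by construction. Property (iii) holds because $s_1$ generates a proper ideal in every $S_m$.

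For (i), let $I$ be a proper ideal of $R$, and $V$ a direct sum of countably infinitely many copies of $R/I$. Let $L$ be the quotient of $\operatorname{End}_k(V)$ by the ideal of operators of finite rank. As $V$ has countably infinite dimension, every nonzero $c\in L$ satisfies $xcy=1$ for some $x,y\in L$. The action on $V$ gives a homomorphism $\phi:R\to L$ with kernel $I$. Since $V\cong V\oplus V$, we can extend $\phi$ to $Q_0$ so that $\phi(t_is_j)=\delta_{ij}$.

We now extend $\phi$ from $Q_m$ to $Q_{m+1}$. If $\phi(b)=0$, send $u$ and $v$ to $0$. Otherwise the pair is of type (a), so $\phi(a)\ne0$, and the equation $u\phi(a)v=\phi(b)$ can be solved in $L$. Thus $\phi$ extends to $R^+$, which proves (i).

Finally, let $a\in R^+$ and $0\ne b\in R^+aR^+$, say $a\in Q_m$ and $b\in Q_maQ_m$. If $b\notin R$, the pair is eligible, and so $b\precsim a$ in $R^+$. If $b\in R$, then $b$ is invertible in $S_m$, and so $S_maS_m=S_m$. Corollary \ref{proper} gives $a\in Q_m\cap D=R$. By (i) we have $b\in RaR$, and so $b\precsim a$ already in $R$. Therefore $R^+$ satisfies \eqref{P}.
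\end{proof}

\begin{theorem}\label{example}
Over every countable field $k$ of characteristic zero there is a countable unital algebra $R$ with the following properties:
\begin{enumerate}[{\rm (i)}]
\item $R$ is purely infinite.
\item $R$ embeds in a division ring. In particular, it is a stably finite domain.
\item $R$ is not properly purely infinite, but $R/I$ is properly purely infinite for every nonzero ideal $I$.
\item $\MM_n(R)$ is not purely infinite for any $n\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $R_0=k$. Having embedded $R_n$ in $D$, put $R_{n+1}=R_n^+$, and let $R=\bigcup_nR_n$. Then $R$ is countable and satisfies \eqref{P}. By construction, each inclusion $R_n\subseteq R_{n+1}$ extends to an embedding between the ambient copies of $D$. So $R$ lies in their direct limit, which is a division ring. This proves (ii).

The algebra $R_1$ has a proper nonzero ideal, which generates a proper ideal of $R$ by Proposition \ref{step}(i). Thus $R$ is not a division ring. A nonzero ideal $I$ of $R$ contains a nonzero element of some $R_n$. By Proposition \ref{step}(ii), the equations $t_is_j=\delta_{ij}$ $(i,j=1,2)$ then have a solution in $R/I$, so $R/I$ is not a domain. This proves (i). Theorem \ref{criterion}, applied to $R$ and to its quotients, gives (iii) and (iv).
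\end{proof}

This solves \cite[Problem 3.6]{AGPS}. It also shows that the exchange hypothesis cannot simply be dropped from \cite[Theorem 5.7 and Corollary 5.9]{AGPS}. The exact statement is as follows.

\begin{corollary}
Let $R$ be a unital purely infinite ring. All unital rings Morita equivalent to $R$ are purely infinite if and only if no quotient of $R$ is a domain. Pure infiniteness is not a Morita invariant property of unital rings.
\end{corollary}

\begin{proof}
A unital ring Morita equivalent to $R$ is a corner of some $\MM_n(R)$, and corners inherit pure infiniteness \cite[Proposition 5.2]{AGPS}. Now apply Theorems \ref{criterion} and \ref{example}.
\end{proof}

Theorem \ref{criterion} holds for all s-unital rings, whereas the construction in Section 3 needs characteristic zero. We leave the following question open.

\begin{problem}
Is there a unital purely infinite domain of positive characteristic?
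\end{problem}

\end{document}
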